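\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\bfseries\Large Nonlinear Stability at the Benjamin-Feir-Newell Boundary of the Anisotropic Complex Ginzburg-Landau Equation}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The long-wave stability of plane waves of the anisotropic complex Ginzburg-Landau equation on $\R^2$ is controlled by two numbers, $1+\alpha_1\beta$ and $1+\alpha_2\beta$. We prove that a plane wave that is asymptotically stable against localized perturbations exists if and only if both numbers are nonnegative and at least one is positive. If exactly one vanishes, perturbations of the bulk oscillation decay like $t^{-3/4}$. If both vanish, the bulk oscillation is spectrally stable but not asymptotically stable. Small perturbations of one sign then decay like $1/(\sqrt t\log t)$ with a universal prefactor. Those of the other sign either grow to a fixed size or leave a permanent phase shift that spreads over the plane. The proof of this alternative rests on a Harnack inequality for local averages of the phase.
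\end{abstract}

\hrule

\section{Introduction}

Extended oscillatory media can lose their spatial coherence through a long-wave instability of the phase. In a medium with a preferred direction this instability may set in along one axis only, and the resulting patterns differ from those of isotropic systems \cite{AK,FK}. The \textit{amplitude equation} for such a medium near a Hopf instability is the anisotropic complex Ginzburg-Landau equation (ACGLE),
\begin{equation}\label{acgle}
\partial_tA=A+(1+i\alpha_1)\partial_1^2A+(1+i\alpha_2)\partial_2^2A-(1+i\beta)|A|^2A,\qquad x\in\R^2 ,
\end{equation}
where $\alpha_1,\alpha_2,\beta\in\R$ and the linear growth rate has been scaled to one.

The linear theory of its traveling plane-wave solutions (TPWS's) was developed by Dangelmayr and Oprea \cite{DO} and by Handwerk, Dangelmayr, Oprea and Shipman \cite{HDOS}. Linearly stable waves exist if $1+\alpha_1\beta$ and $1+\alpha_2\beta$ are both positive, and none exist if one of them is negative. This extends Newell's criterion \cite{Newell}. The set separating the two regimes is the Benjamin-Feir-Newell (BFN) boundary. The classification in \cite[Theorem 1]{HDOS} is linear and excludes this boundary. Near it, two \textit{phase equations} are derived formally in \cite{HDOS}. On the boundary they read
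\begin{align}
\partial_t\Phi&=(1+\alpha_2\beta)\partial_2^2\Phi-D\partial_1^4\Phi+b(\partial_1\Phi)^2&&\text{if }1+\alpha_1\beta=0<1+\alpha_2\beta,\label{ph1}\\
\partial_t\Phi&=-D\Delta^2\Phi+b|\nabla\Phi|^2&&\text{if }1+\alpha_1\beta=1+\alpha_2\beta=0,\label{ph2}
\end{align}
with $D=\frac12(1+\beta^{-2})$ and $b=\beta+1/\beta$. These are the cases of codimension one and two. The isotropic derivation goes back to Kuramoto and Tsuzuki \cite{KT}. Van Baalen \cite{vB} justified it just beyond the threshold for periodic solutions in one dimension.

Nonlinear stability of Ginzburg-Landau waves in the interior of the stable band has been known since \cite{BK,CEE,Kap}. Less is known on stability boundaries. Guillod, Schneider, Wittwer and Zimmermann \cite{GSWZ} proved stability at the Eckhaus boundary of the real Ginzburg-Landau equation on the line. Chowdhary, Haberle, Ofori-Atta and Wu \cite{CHOW} proved $t^{-3/4}$ decay for Swift-Hohenberg rolls at the zigzag boundary. Bukieda \cite{Buk} recently treated the planar complex Ginzburg-Landau equation at a short-wave boundary, where the spectral tangencies are quadratic. In each of these cases the marginal wave is asymptotically stable, and it is asked in \cite{CHOW} whether stability always survives when the linear decay is weakened further. We know of no such result on the BFN boundary.

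In this paper we determine exactly when (\ref{acgle}) has an asymptotically stable TPWS (Theorem \ref{thm:newell}). The codimension-one part of the BFN boundary belongs to the stable region, and the linear part of (\ref{ph1}) gives the long-time behavior there (Theorem \ref{thm:one}). The codimension-two part, which is the whole BFN boundary of the isotropic equation, does not belong to it. There the nonlinearity in (\ref{ph2}) produces a logarithmic law for perturbations of one sign, and it destroys asymptotic stability through those of the other sign (Theorem \ref{thm:two}). For the bulk oscillation, the question in \cite{CHOW} therefore has a negative answer. All results concern the full equation (\ref{acgle}); the validity of the phase equations is not assumed.

\section{Linear Stability Analysis}

\subsection{Plane Waves and the Perturbation Equation}

For $|k|<1$ the TPWS with wavenumber $k$ is
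\[
A_k=R_0e^{i(k\cdot x-\omega t)},\qquad R_0^2=1-|k|^2,\qquad \omega=\beta R_0^2+\alpha_1k_1^2+\alpha_2k_2^2 .
\]
The wave $A_0=e^{-i\beta t}$ is the bulk oscillation. Setting $A=A_ke^{w}$ with $w=\rho+i\phi$ turns (\ref{acgle}) into the semilinear equation
\begin{align}
\partial_tw&=\sum_j(1+i\alpha_j)(\partial_j^2+2ik_j\partial_j)w-2(1+i\beta)R_0^2\rho+N,\label{weq}\\
N&=\sum_j(1+i\alpha_j)(\partial_jw)^2-(1+i\beta)R_0^2(e^{2\rho}-1-2\rho).\nonumber
\end{align}
We identify $w$ and $N$ with the vectors of their real and imaginary parts, and apply the Fourier transform $\hat f(q)=\int e^{-iq\cdot x}f\,dx$ to each component. The norm of $L^p(\R^2)$ is written $\|\cdot\|_p$. Constants $C,c>0$ may depend on $\alpha_1,\alpha_2,\beta,k$ and may change from line to line.

The term $N$ is an entire function of $U=(\rho,\nabla\rho,\nabla\phi)$ that vanishes to second order. Hence $|N|\le C|U|^2$ if $|U|\le1$. If $\|\hat U\|_1\le1$, Young's inequality gives
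\begin{equation}\label{young}
\|\hat N\|_p\le C\|\hat U\|_1\|\hat U\|_p\quad(p=1,2),\qquad\|\nabla_q\hat N\|_2\le C\|\hat U\|_1\|\nabla_q\hat U\|_2 .
\end{equation}

Initial perturbations $w_0$ are taken in the space $\cX$ with norm $\|w\|_\cX=\|(1+|x|^2)^{3/2}w\|_{H^4}$, and we write $\eps=\|w_0\|_\cX$. We use the standard local theory of semilinear parabolic equations \cite{Henry}. There is a unique maximal solution, which is continuous with values in $\cX$ and smooth for $t>0$. It continues as long as $\|U\|_\infty$ stays bounded, and $\|w(t)\|_\cX\le C\eps$ for $t\le1$ if $\eps$ is small. It satisfies
\begin{equation}\label{duh}
\hat w(t)=e^{tL}\hat w_0+\int_0^te^{(t-\tau)L}\hat N(\tau)\,d\tau,
\end{equation}
where, with $z=\alpha_1q_1^2+\alpha_2q_2^2-2ik\cdot q$,
\[
L(q)=-\Big(|q|^2+2i\sum_j\alpha_jk_jq_j\Big)I+\begin{pmatrix}-2R_0^2&z\\-z-2\beta R_0^2&0\end{pmatrix}.
\]
The row vector $(-\beta,1)$ annihilates $L(0)$. This singles out the corrected phase $\psi$ and its \textit{mass} $M$,
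\begin{equation}\label{mass}
\psi=\phi-\beta\rho,\qquad M(t)=\int\psi\,dx,\qquad M'(t)=(-\beta,1)\hat N(0,t),\qquad M_0=M(0).
\end{equation}

\subsection{Stability against All Wavelengths}

The eigenvalues of $L(q)$ are
\[
\sigma_\pm=-R_0^2-|q|^2-2i\sum_j\alpha_jk_jq_j\pm\sqrt W,\qquad W=(1+\beta^2)R_0^4-(z+\beta R_0^2)^2,
\]
with $\re\sqrt W\ge0$. We write $\sigma=\sigma_+$. The quadratic part of $\re\sigma$ at $q=0$ is the form of \cite{HDOS},
\[
\cQ(q)=\frac{2(1+\beta^2)}{R_0^2}(k\cdot q)^2-\sum_j(1+\alpha_j\beta)q_j^2 .
\]
For $k=0$ the eigenvalue is smooth and even near $q=0$, and
\begin{equation}\label{sig0}
\sigma(q)=-\sum_j(1+\alpha_j\beta)q_j^2-\tfrac12(1+\beta^2)(\alpha_1q_1^2+\alpha_2q_2^2)^2+O(|q|^6).
\end{equation}

\begin{defn}
A TPWS is \textit{spectrally unstable} if $\re\sigma(q)>0$ for some $q$. It is \textit{regularly stable} if $\re\sigma(q)\le-c\min(|q|^4,1)$ for some $c>0$ and all $q$.
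\end{defn}

Both properties can be read off from one cubic polynomial. For a unit vector $e$ put $\alpha_e=\alpha_1e_1^2+\alpha_2e_2^2$ and $K_e=4(k\cdot e)^2/R_0^2$, and define
\begin{gather*}
\Pi(s;e)=c_0+c_1s+c_2s^2+(1+\alpha_e^2)s^3,\qquad c_0=2(1+\alpha_e\beta)-(1+\beta^2)K_e=-2\cQ(e),\\
c_1=1+\alpha_e^2+2(1+\alpha_e\beta)(2-K_e),\qquad c_2=2(1+\alpha_e\beta)+(1+\alpha_e^2)(2-K_e).
\end{gather*}
Short-wave instabilities were analyzed in \cite{MV} for one dimension and in \cite{DO} for the anisotropic case. The following version of that analysis includes the borderline cases needed below.

\begin{theorem}\label{thm:spec}
\textup{(a)} A TPWS is spectrally unstable if and only if $\Pi(s;e)<0$ for some $s>0$ and some $e$. It is regularly stable if and only if $\inf_{s>0,\,e}\Pi(s;e)/s>0$. In that case $\cQ\le0$ and
\begin{equation}\label{lam}
\re\sigma(q)\le-c\lambda(q),\qquad\lambda(q)=\begin{cases}|\cQ(q)|+|q|^4,&|q|\le1,\\|q|^2,&|q|>1.\end{cases}
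\end{equation}

\textup{(b)} Suppose $\cQ\le0$. If $|k|^2\le1/3$, or if $\alpha_j\beta\le\beta^2$ for $j=1,2$, the TPWS is regularly stable.

\textup{(c)} If $1+\alpha_j\beta<0$ for some $j$, every TPWS is spectrally unstable. If $1+\alpha_1\beta=1+\alpha_2\beta=0$, every TPWS with $k\ne0$ is spectrally unstable.
\end{theorem}

\begin{proof}
Write $q=R_0\sqrt s\,e$, $u=R_0^2+|q|^2$ and $\sqrt W=v_1+iv_2$, so that $\re\sigma=v_1-u$. Put $H=2(1+\alpha_e\beta)+(1+\alpha_e^2)s$. Then $u^2+(\re z+\beta R_0^2)^2=R_0^4(1+\beta^2+sH)$, and therefore
\begin{align*}
(u^2-v_1^2)(u^2+v_2^2)&=u^4-u^2\re W-\tfrac14(\im W)^2\\
&=R_0^8\,s\big[(1+s)^2H-K_e(1+\beta^2+sH)\big]=R_0^8\,s\,\Pi(s;e).
\end{align*}
On bounded sets of $q$, the number $-\re\sigma$ thus equals $s\Pi$ times a factor that lies between two positive constants. Moreover $v_1^2=\frac12(|W|+\re W)\le(1+\beta^2)R_0^4+4(k\cdot q)^2$, so
\begin{equation}\label{high}
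\re\sigma(q)\le-|q|^2+C(1+|q|).
\end{equation}
Since $\Pi/s\to\infty$ uniformly in $e$ as $s\to\infty$, both equivalences in (a) follow. If $\Pi\ge cs$, then $c_0\ge0$, and $c_0\le\Pi+Cs\le C\Pi$ for bounded $s$. Hence $s\Pi\ge c(sc_0+s^2)$ there, which together with (\ref{high}) gives (\ref{lam}).

In (b), $c_0\ge0$ implies $1+\alpha_e\beta\ge0$ and $K_e\le2(1+\alpha_e\beta)/(1+\beta^2)$. Either hypothesis yields $K_e\le2$. So $c_1\ge1$ and $c_2\ge0$, and $\Pi\ge s$. In (c), $c_0<0$ when $e$ is the $j$th coordinate vector, or when $e=k/|k|$, respectively.
\end{proof}

\subsection{Decay of the Linearized Flow}

Let $B(q)$ be the matrix with $\hat U=B\hat w=(\hat\rho,iq\hat\rho,iq\hat\phi)$, and set
\[
\cK(q,t)=B(q)e^{tL(q)},\qquad\kappa(t)=t^{-1/2}+t^{-1/4}.
\]
Multiplying (\ref{duh}) by $B$ gives a closed equation for $\hat U$ with kernel $\cK$. Unitary triangularization of $L$ shows that, for every TPWS,
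\begin{equation}\label{schur}
|e^{tL(q)}|\le\big(1+Ct(1+|q|^2)\big)e^{t\re\sigma(q)}.
\end{equation}

\begin{lemma}\label{lem:lin}
For a regularly stable TPWS there is $q_0\in(0,1)$ such that
\begin{align}
&e^{tL}=e^{t\sigma}P(q)+E(q,t),\qquad|E|+|\nabla_qE|\le Ce^{-ct}&&(|q|\le q_0),\label{split}\\
&|e^{tL}|+|q||\nabla_qe^{tL}|\le Ce^{-c|q|^2t}&&(|q|\ge q_0),\label{outer}
\end{align}
where $\sigma$ and $P$ are smooth and $P(0)=(0,1)^T(-\beta,1)$. For all $q$ and all $t>0$,
\begin{equation}\label{Kest}
|e^{tL}|\le Ce^{-c\lambda t},\qquad|\cK|\le C\kappa(t)e^{-c\lambda t}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues $0$ and $-2R_0^2$ of $L(0)$ are simple, which gives (\ref{split}) with $P$ the eigenprojection of $\sigma$. The bound (\ref{outer}) follows from (\ref{lam}), (\ref{schur}) and $\nabla_qe^{tL}=\int_0^te^{(t-\tau)L}(\nabla_qL)e^{\tau L}d\tau$. Since $B(0)P(0)=0$, we have $|BP|\le C|q|$, and so $|\cK|\le C(|q|+e^{-ct})e^{-c\lambda t}$ for all $q$. Finally, $|q|e^{-c\lambda t/2}\le C\kappa(t)$.
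\end{proof}

\section{Nonlinear Analysis at the Stability Boundaries}

\begin{defn}
A TPWS is \textit{stable} if for every $\eta>0$ all sufficiently small $w_0\in\cX$ give global solutions with $\sup_t\|w(t)\|_\infty\le\eta$. It is \textit{asymptotically stable} if, in addition, $\|w(t)\|_\infty\to0$ for all sufficiently small $w_0$.
\end{defn}

Since $w$ vanishes at spatial infinity, allowing a constant phase shift would not change this notion. Our main result is the nonlinear form of Newell's criterion.

\begin{theorem}\label{thm:newell}
The ACGLE has an asymptotically stable TPWS if and only if
\[
1+\alpha_1\beta\ge0,\qquad1+\alpha_2\beta\ge0,\qquad\text{and at least one of these inequalities is strict.}
\]
In that case the bulk oscillation is asymptotically stable.
\end{theorem}

The proof is completed at the end of Subsection \ref{sec:two}. We begin with two lemmas. The first uses the bootstrap argument of Guo and Strauss \cite{GS}.

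\begin{lemma}\label{lem:inst}
A spectrally unstable TPWS is not stable.
\end{lemma}

\begin{proof}
Let $\re\sigma$ attain its maximum $\sigma_*>0$ at $q_*$. The eigenvalue $\sigma$ is simple there, so it is smooth near $q_*$ and has a smooth unit eigenvector $V(q)$. Fix $0\le\zeta\in C_c^\infty$ with $\int\zeta=1$, and fix a small $\delta>0$. For large $T$ consider the solution of the linearized equation
\[
w_{\rm lin}(x,t)=\delta e^{-\sigma_*T}\re\int e^{i\theta+iq\cdot x+t\sigma(q)}V(q)\,T^4\zeta\big(T^2(q-q_*)\big)\,dq ,
\]
where the real part is taken in each component. Put $w_0=w_{\rm lin}(\cdot,0)$. Then $\|w_0\|_\cX\le CT^Ce^{-\sigma_*T}\to0$ as $T\to\infty$. On the support of the integrand $T|\sigma(q)-\sigma(q_*)|\le C/T$. Hence a suitable $\theta\in\R$ gives $|w_{\rm lin}(0,T)|\ge\delta/2$.

Let $\|w\|=\|(1+|q|)\hat w\|_1$ and $y(t)=\delta e^{\sigma_*(t-T)}$, so that $\|w_{\rm lin}(t)\|\le C_0y(t)$. By (\ref{high}) and (\ref{schur}), $(1+|q|)|e^{tL}|\le C(1+t^{-1/2})e^{3\sigma_*t/2}$. As long as $t\le T$ and $\|w\|\le2C_0y$, (\ref{young}) and (\ref{duh}) give $\|w-w_{\rm lin}\|\le Cy^2$. For small $\delta$ these bounds persist up to time $T$. Thus $|w(0,T)|\ge\delta/4$, with $\delta$ independent of $T$.
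\end{proof}

\begin{lemma}\label{lem:lim}
Let the bulk oscillation be regularly stable, and let $w$ be a global solution with $\int_0^\infty\|N\|_1\,dt<\infty$. Then $M(t)$ has a limit $M_\infty$. If $q_t\to0$ and $t\sigma(q_t)\to-\Lambda\in\R$, then
\[
\hat w(q_t,t)\to e^{-\Lambda}M_\infty(0,1)^T .
\]
The same limit is obtained if the integral in (\ref{duh}) is restricted to $[0,t/2]$.
\end{lemma}

\begin{proof}
For fixed $\tau$, (\ref{split}) gives $e^{(t-\tau)L(q_t)}\hat N(q_t,\tau)\to e^{-\Lambda}P(0)\hat N(0,\tau)$. The left side is bounded by $C\|N(\tau)\|_1$. Apply dominated convergence in (\ref{duh}), and use (\ref{mass}).
\end{proof}

\subsection{Codimension-One Boundaries}

Here the phase still diffuses in at least one direction. We follow the $L^1$-$L^\infty$ scheme of \cite{CHOW,GSWZ}. In the variable $U$ no normal form is needed.

\begin{theorem}\label{thm:one}
Let a TPWS be regularly stable with $\cQ\not\equiv0$, and let $\eps$ be sufficiently small.

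\textup{(a)} The solution is global and $\|w(t)\|_\infty\le C\eps(1+t)^{-3/4}$.

\textup{(b)} If $k=0$ and $1+\alpha_1\beta=0<1+\alpha_2\beta$, then $M_\infty=M_0+O(\eps^2)$ and, uniformly in $X\in\R^2$,
\[
t^{3/4}w(t^{1/4}X_1,t^{1/2}X_2,t)\to iM_\infty G_1(X),\qquad\hat G_1(\xi)=e^{-D\xi_1^4-(1+\alpha_2\beta)\xi_2^2}.
\]
\end{theorem}

\begin{proof}
There is a unit vector $e$ with $\lambda(q)\ge c((q\cdot e)^2+|q|^4)$ for $|q|\le1$. So (\ref{Kest}) gives, for $t\ge1$ and $p=1,2$,
\[
\|e^{tL}\|_1\le Ct^{-3/4},\qquad\|\cK(t)\|_p\le Ct^{-\nu_p},\qquad\nu_1=1,\quad\nu_2=\tfrac58 .
\]
Let $\Theta(t)=\sup_{\tau\le t}\sum_p(1+\tau)^{\nu_p}\|\hat U(\tau)\|_p$. While $\Theta\le1$, we have for $\tau\le t$
\[
\|\hat N(\tau)\|_\infty\le C\|N(\tau)\|_1\le C\Theta^2(1+\tau)^{-5/4},\qquad\|\hat N(\tau)\|_p\le C\Theta^2(1+\tau)^{-1-\nu_p}.
\]
For $t\ge2$, split the Duhamel integral at $t/2$ to obtain
\[
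\|\hat U(t)\|_p\le Ct^{-\nu_p}\Big(\eps+\Theta^2\int_0^{t/2}\frac{d\tau}{(1+\tau)^{5/4}}\Big)+C\Theta^2t^{-1-\nu_p}\int_{t/2}^t\kappa(t-\tau)\,d\tau\le Ct^{-\nu_p}(\eps+\Theta^2).
\]
For $t\le2$ we have $\|\hat U\|_p\le C(\eps+\Theta^2)$, because $|\cK|\le C(1+|q|)$ and $\kappa$ is integrable at $0$. Hence $\Theta\le C(\eps+\Theta^2)$. By continuity, $\Theta\le C\eps$ for all time.

Now apply the same splitting to (\ref{duh}). The interval $[t/2,t]$ contributes $O(\eps^2/t)$ to $\|\hat w\|_1$. The remaining terms are bounded pointwise by $C\eps e^{-c\lambda t}$. This proves (a).

In (b), the rescaled function has Fourier transform $\hat w(q_t,t)$ with $q_t=(t^{-1/4}\xi_1,t^{-1/2}\xi_2)$. By (\ref{sig0}), $e^{t\sigma(q_t)}\to\hat G_1(\xi)$. The contribution of $[t/2,t]$ is $O(t^{-1/4})$ in $L^1_\xi$, and that of the other terms on $|q_t|>1$ is exponentially small. What remains is dominated by $Ce^{-c(\xi_1^4+\xi_2^2)}$ and converges pointwise by Lemma \ref{lem:lim}. So the transform converges in $L^1_\xi$. Finally, $|M_\infty-M_0|\le C\int_0^\infty\|N\|_1\,dt\le C\eps^2$.
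\end{proof}

\paragraph{Benjamin-Feir-Newell boundary}
The profile $G_1$ is the fundamental solution of the linear part of (\ref{ph1}) at time one. Since $M_\infty\ne0$ when $|M_0|\gg\eps^2$, the rate $t^{-3/4}$ is sharp.

\paragraph{Eckhaus boundary}
If $1+\alpha_j\beta>0$ for $j=1,2$, the waves with $\cQ\le0$ fill the closed ellipse
\[
\sum_j\Big(1+\frac{2(1+\beta^2)}{1+\alpha_j\beta}\Big)k_j^2\le1
\]
of \cite{DO,HDOS}. For all of them $\cQ(e)<0$ when $e\perp k$. If also $\alpha_j\beta\le\beta^2$ for $j=1,2$, Theorems \ref{thm:spec} and \ref{thm:one} and Lemma \ref{lem:inst} show that the asymptotically stable waves are exactly those in this ellipse, boundary included.

\subsection{Codimension-Two Boundary}\label{sec:two}

Now let $\alpha_1=\alpha_2=-1/\beta$ and $k=0$. Complex conjugation reverses the signs of $\alpha_j$, $\beta$ and $\psi$, so we may assume $\beta>0$. The bulk oscillation is regularly stable by Theorem \ref{thm:spec}(b), but $\cQ\equiv0$ and $\sigma=-D|q|^4+O(|q|^6)$. With $a=1/\beta$, equation (\ref{weq}) becomes
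\begin{align}
\partial_t\rho&=2\Delta\rho-2\rho+a\Delta\psi+N_1,&N_1&=-S+2a\nabla\rho\cdot\nabla\phi-(e^{2\rho}-1-2\rho),\label{rho}\\
\partial_t\psi&=-b\Delta\rho+bS,&S&=|\nabla\phi|^2-|\nabla\rho|^2 .\label{psi}
\end{align}
In particular, $M'=b\int S$. Let $G(x,t)$ be the fundamental solution of the linear part of (\ref{ph2}), so that $\hat G=e^{-D|q|^4t}$. Plancherel's theorem gives
\begin{equation}\label{gamma}
b\|\nabla G(t)\|_2^2=\frac{b}{16\pi Dt}=\frac\gamma t,\qquad\gamma=\frac\beta{8\pi}.
\end{equation}
This suggests comparing $M$ with the solution of $M_*'=\gamma M_*^2/(1+t)$,
\[
M_*(t)=\frac{M_0}{1-\gamma M_0\log(1+t)}.
\]
To form local averages we use the probability densities $m_r(x)=r^{-2}m_1(x/r)$, where $m_1$ is a constant multiple of $\exp(-\sqrt{1+|x|^2})$.

\begin{theorem}\label{thm:two}
There is $\eta_0>0$, depending only on $\beta$, with the following property. Fix $\vartheta>0$, let $\eps>0$ be sufficiently small, and suppose $|M_0|\ge\vartheta\eps$.

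\textup{(a)} As long as $\gamma M_0\log(1+t)\le\frac12$, the solution exists and
\begin{equation}\label{loglaw}
\|w(t)-iM_*(t)G(1+t)\|_\infty\le\frac{C}{\sqrt{1+t}}\Big[\frac\eps{(1+t)^{1/4}}+M_*(t)^2\Big(1+\Big|\log\frac{M_*(t)}{M_0}\Big|\Big)\Big],
\end{equation}
where $C$ depends on $\beta$ and $\vartheta$. In particular, if $M_0<0$ the solution is global and, uniformly in $X$,
\[
\sqrt t\,\log t\;\,w(t^{1/4}X,t)\to-\frac{8\pi i}\beta\,G(X,1).
\]

\textup{(b)} If $M_0>0$, one of the following holds.
\begin{itemize}
\item[\textup{(i)}] $\big|\log|A(x,t)|\big|>\eta_0$ at some point $x$ and some time $t>e^{4\pi/(\beta M_0)}-1$.
\item[\textup{(ii)}] The solution is global, and there are $r,t_0,c_*>0$, depending on the solution, such that
\[
(m_r*\psi)(x,t)\ge r^{-2}\qquad\text{whenever }t>t_0\text{ and }|x|^2\le c_*(t-t_0).
\]
\end{itemize}
\end{theorem}

The limit in (a) does not depend on the initial data. In (ii) the averaging radius $r$ is fixed, so $w$ does not even tend to zero locally. The phase shift occupies a disk of radius proportional to $t^{1/2}$, far beyond the linear scale $t^{1/4}$.

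\paragraph{Logarithmic law}
We treat the nonlinearity as a marginal perturbation, in the sense of Bricmont, Kupiainen and Lin \cite{BKL}. Put $\ell=\ell(t)=(1+t)^{1/4}$ and
\[
\|g\|_{(t)}=\ell^3\|g\|_1+\ell^2\|g\|_2+\ell\|\nabla_qg\|_2,\qquad\Gamma(q,t)=B(q)(0,1)^T\hat G(q,1+t).
\]
Thus $\Gamma$ is the function $\hat U$ that belongs to $w=iG(1+t)$, and $\|\Gamma(t)\|_{(t)}$ is independent of $t$.

\begin{lemma}\label{lem:dec}
If $t/2\le\tau<t$, or if $0\le\tau<t\le2$, then
\begin{equation}\label{near}
\|\cK(t-\tau)g\|_{(t)}\le C\kappa(t-\tau)\|g\|_{(\tau)}.
\end{equation}
If $t\ge2$ and $0\le\tau\le t/2$, then
\begin{equation}\label{far}
\big\|\cK(t-\tau)\hat f-\Gamma(t)\,(-\beta,1)\hat f(0)\big\|_{(t)}\le\frac C{\ell(t)}\Big(\ell(\tau)\|f\|_1+\big\||x|f\big\|_1\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\sigma=O(|q|^3)$, Lemma \ref{lem:lin} gives $|\nabla_q\cK(t)|\le Ce^{-c\lambda t}$. Then (\ref{near}) follows from (\ref{Kest}), the product rule, $\ell(t)\le C\ell(\tau)$ and $\ell(t)^{-1}\le\kappa(t-\tau)$.

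For (\ref{far}), say that $g$ has \textit{size} $\Lambda$ if $\ell|g|+|\nabla_qg|\le C\Lambda e^{-c\lambda t}$, where $\ell=\ell(t)$. Integration shows that then $\|g\|_{(t)}\le C\Lambda$. Each factor $|q|$ can be traded for $\ell^{-1}$ by decreasing $c$. The kernel $\cK(t-\tau)$ has size $1$, and $|\nabla_q\hat f|\le C\||x|f\|_1$. Hence $\cK(t-\tau)(\hat f-\hat f(0))$ has size $\ell^{-1}\||x|f\|_1$.

It remains to show that $\cK(t-\tau)-\Gamma(t)(-\beta,1)$ has size $\ell(\tau)/\ell$. For $|q|\ge q_0$ both terms have size $e^{-ct}$. For $|q|\le q_0$ the difference equals
\[
BE(t-\tau)+B\,(P-P(0))\,e^{(t-\tau)\sigma}+BP(0)\,h,\qquad h=e^{(t-\tau)\sigma}-e^{-D|q|^4(1+t)}.
\]
The first term has size $e^{-ct}$. The second has size $\ell^{-1}$, because $P$ is even and so $P-P(0)=O(|q|^2)$. The exponents in $h$ differ by $D|q|^4(1+\tau)+O(t|q|^6)$, and this expansion may be differentiated. Therefore
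\[
|h|+|q||\nabla_qh|\le C\Big(\frac{1+\tau}{1+t}+\ell^{-2}\Big)e^{-c|q|^4t}.
\]
As $B(q)P(0)$ is linear in $q$, the third term has size $\ell(\tau)/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(a)]
Constants may now depend on $\vartheta$. Let $n(t)=\|\hat U\|_{(t)}$ and $d(t)=\|\hat U-M\Gamma\|_{(t)}$. While $n\le1$, (\ref{young}) and the Cauchy-Schwarz inequality give
\[
\ell\|N\|_1+\big\||x|N\big\|_1+\|\hat N\|_{(t)}\le C\ell^{-3}n^2 .
\]
Subtract $M(t)\Gamma(t)$ from the Duhamel formula for $\hat U$, using the integrated form of (\ref{mass}). For $t\ge2$, Lemma \ref{lem:dec} yields
\begin{equation}\label{dest}
d(t)\le\frac{C\eps}{\ell(t)}+\frac C{\ell(t)}\int_0^{t/2}\frac{n(\tau)^2}{\ell(\tau)^3}\,d\tau+C\int_{t/2}^t\kappa(t-\tau)\frac{n(\tau)^2}{\ell(\tau)^3}\,d\tau .
\end{equation}
For $t\le2$ the same holds with the first integral omitted and the second taken over $[0,t]$.

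On the time interval under consideration, $|M_*|\le2|M_0|\le C\eps$ and $(\log|M_*|)'=\gamma M_*/(1+t)$. For small $\eps$ it follows that
\begin{equation}\label{slow}
|M_*(\tau)|\le|M_*(t)|\big(\ell(t)/\ell(\tau)\big)^{1/4}\quad(\tau\le t),\qquad\eps\le C\ell(t)^{1/4}|M_*(t)| .
\end{equation}
Assume that, on some interval $[0,T]$,
\begin{equation}\label{boot}
n\le K|M_*|,\qquad\tfrac12\le M/M_*\le2 .
\end{equation}
This is true for small $T$ if $K$ is large. Insert (\ref{slow}) and (\ref{boot}) into (\ref{dest}). Since $\int_0^t\ell(\tau)^{-7/2}d\tau\le8\ell(t)^{1/2}$, we find
\begin{equation}\label{dfin}
d\le C\eps\ell^{-1}+CK^2M_*^2\le C\big(\ell^{-3/4}+K^2|M_*|\big)|M_*| .
\end{equation}
Hence $n\le C|M|+d\le(C_1+CK^2\eps)|M_*|$, with $C_1$ independent of $K$. Fix $K\ge3C_1$. For small $\eps$ the first bound in (\ref{boot}) then improves strictly.

The quantity $M'=b\int S$ is a bounded quadratic form in $\hat U\in L^2$. By (\ref{gamma}), its value at $M\Gamma$ is $\gamma M^2/(1+t)$. So $|M'-\gamma M^2/(1+t)|\le C(1+t)^{-1}d\,(n+|M|)$, and (\ref{dfin}) gives
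\[
\Big|\Big(\frac1M-\frac1{M_*}\Big)'\Big|\le C\,\frac{\ell^{-3/4}+|M_*|}{1+t},\qquad\text{hence}\qquad\Big|\frac1M-\frac1{M_*}\Big|\le C\Big(1+\Big|\log\frac{M_*}{M_0}\Big|\Big).
\]
The function $y(1+|\log y|)$ is bounded on $(0,2]$. Therefore $|M_*/M-1|\le C|M_0|$, and the second bound in (\ref{boot}) improves as well. By continuity, all these estimates hold on the whole interval.

To return to $w$, put $F=\hat U-M\Gamma$. Split at $|q|=1/\ell$, and use H\"older's inequality together with $\|F\|_4^2\le C\|F\|_2\|\nabla_qF\|_2$. This gives
\[
\|w-iMG(1+t)\|_\infty\le C\int\frac{|F|}{|q|}\,dq\le C\ell\|F\|_1+C\ell^{-1/2}\|F\|_4\le C\ell^{-2}d .
\]
Combining this with (\ref{dfin}) and the bound on $1/M-1/M_*$ proves (\ref{loglaw}). If $M_0<0$, then $M_*(t)\log t\to-1/\gamma$, which gives the stated limit.
\end{proof}

\paragraph{Harnack inequality for the phase}
Positive mass grows, and the argument above fails once it is no longer small. No maximum principle is available to replace it. We instead modify $\psi$ so that its local averages are almost nondecreasing. Define
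\[
\chi=\psi-\tfrac b2\Delta\rho,\qquad Z=\chi-\tfrac12\big(b|\nabla\rho|^2+a|\nabla\psi|^2+\rho^2\big).
\]
Equations (\ref{rho}) and (\ref{psi}) give an exact counterpart of the phase equation (\ref{ph2}),
\begin{equation}\label{chi}
\partial_t\chi=-\tfrac b2\Delta^2(a\psi+2\rho)+bS-\tfrac b2\Delta N_1,\qquad\tfrac{ab}2=D .
\end{equation}
The next inequality has the form of the Li-Yau inequality \cite{LY} for the logarithm of a heat solution. It is proved by testing against densities that solve a continuity equation, as in the duality of Benamou and Brenier \cite{BB}.

\begin{lemma}\label{lem:har}
There are $\eta_*\in(0,1)$ and $r_*,C_*\ge1$, depending only on $\beta$, with the following property. If $|U|+|\nabla U|\le\eta_*$ on $\R^2\times[t_0,t_1]$, then on this interval
\begin{equation}\label{mono}
\frac d{dt}\int Z\,dx\ge\frac12\|U\|_2^2 ,
\end{equation}
and for all $r\ge r_*$ and $x,y\in\R^2$,
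\begin{equation}\label{harnack}
(m_r*Z)(y,t_1)\ge(m_r*Z)(x,t_0)-C_*\Big(\frac1{r^2}+\frac{|x-y|^2}{t_1-t_0}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be a translate of $m_R$ with $R\ge1$, or let $m\equiv1$ and $R=\infty$. In both cases $|\nabla^jm|\le C_jR^{-j}m$. Put $\cE=\int m|U|^2$ and $\cF=\int m|\nabla^2\rho|^2$. We write $\mathcal R$ for any term bounded by $C(R^{-1}+\eta_*)(\cE+\cF)$. Note that $|N_1|\le C|U|^2$ and $|\nabla N_1|+|\nabla S|\le C\eta_*|U|$.

Testing (\ref{chi}) with $m$ gives
\[
\int m\,\partial_t\chi=b\int mS+\frac b2\int\nabla\Delta m\cdot\nabla(a\psi+2\rho)+\mathcal R .
\]
Next, differentiate (\ref{rho}) and (\ref{psi}) with respect to $x_j$. Test them with $bm\rho_j$ and $am\psi_j$, where $\rho_j=\partial_j\rho$ and $\psi_j=\partial_j\psi$. The coupling terms combine to
\[
ab\int m(\rho_j\Delta\psi_j-\psi_j\Delta\rho_j)=ab\int\psi_j(2\nabla m\cdot\nabla\rho_j+\rho_j\Delta m)=\mathcal R .
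\]
Summing over $j$, we obtain
\[
\frac12\int m\,\partial_t\big(b|\nabla\rho|^2+a|\nabla\psi|^2\big)=-2b\cF-2b\int m|\nabla\rho|^2+\mathcal R .
\]
Finally, test (\ref{rho}) with $m\rho$ and use $a\nabla\psi=a\nabla\phi-\nabla\rho$:
\[
\frac12\int m\,\partial_t\rho^2=-\int m\big(|\nabla\rho|^2+2\rho^2+a\nabla\rho\cdot\nabla\phi\big)+\mathcal R .
\]
These three identities give
\[
\int m\,\partial_tZ\ge\int m\big(b|\nabla\phi|^2+(b+1)|\nabla\rho|^2+2\rho^2+a\nabla\rho\cdot\nabla\phi\big)+2b\cF+\mathcal R-CR^{-3}\int m|U| .
\]
Since $b-a/2\ge b/2\ge1$, the first integral on the right is at least $\cE$. For small $\eta_*$ and $R\ge r_*$ large, $\mathcal R$ is absorbed, and
\begin{equation}\label{local}
\int m\,\partial_tZ\ge\frac12\cE-CR^{-3}\int m|U| .
\end{equation}
The choice $m\equiv1$ proves (\ref{mono}).

Now let $m(x',t)=m_{R(t)}(x'-\xi(t))$ with $R(t)\ge r_*$. Then $\partial_tm=-\nabla\cdot(mv)$, where $v=\dot\xi+(\dot R/R)(x'-\xi)$. Hence
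\[
\int Z\,\partial_tm=\int mv\cdot\nabla\big(Z+\tfrac b2\Delta\rho\big)-\frac b2\int\Delta(mv)\cdot\nabla\rho .
\]
Here $|\nabla(Z+\frac b2\Delta\rho)|\le C|U|$ and $|\Delta(mv)|\le Cm(|v|+|\dot R|)$. Moreover $\int m=1$ and $\int m|v|^2\le C(|\dot\xi|^2+\dot R^2)$. By (\ref{local}) and the Cauchy-Schwarz inequality,
\[
\frac d{dt}\int mZ\ge\frac12\cE-C\cE^{1/2}\big(R^{-3}+|\dot R|+|\dot\xi|\big)\ge-C\big(R^{-6}+\dot R^2+|\dot\xi|^2\big).
\]
Let $\xi$ move from $x$ to $y$ at constant velocity, and choose
\[
R(t)^4=r^4+\min(t-t_0,\,t_1-t).
\]
Then $R(t_0)=R(t_1)=r$, $|\dot R|=R^{-3}/4$ almost everywhere, and $\int_{t_0}^{t_1}R^{-6}dt\le4r^{-2}$. Integration in time proves (\ref{harnack}).
\end{proof}

The loss $r^{-2}$ in (\ref{harnack}) does not depend on the elapsed time. This is a consequence of the degeneracy at codimension two. A second-order diffusion term would replace $R^{-6}$ by $R^{-2}$, and $\int(R^{-2}+\dot R^2)\,dt$ is unbounded as $t_1\to\infty$.

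The hypothesis of Lemma \ref{lem:har} can be checked from the modulus of $A$ alone.

\begin{lemma}\label{lem:mod}
There is $\eta_0>0$ such that $|\rho|\le\eta_0$ on $\R^2\times[t-1,t]$ implies $|U|+|\nabla U|\le\eta_*$ at time $t$.
\end{lemma}

\begin{proof}
Otherwise, after translations, there are solutions $A^{(n)}$ of (\ref{acgle}) on $\R^2\times[-1,0]$ with $|A^{(n)}|\to1$ uniformly and with $|U|+|\nabla U|>\eta_*$ at $(0,0)$. Parabolic smoothing bounds all their derivatives uniformly on $\R^2\times[-\frac12,0]$. So a subsequence converges locally, with all derivatives, to a solution with $\rho\equiv0$. For this limit, (\ref{rho}) reduces to $\Delta\phi=\beta|\nabla\phi|^2$. Thus $e^{-\beta\phi}$ is a positive harmonic function on $\R^2$ at each time, and by Liouville's theorem it is constant in space. Hence $U\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(b)]
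By part (a), $|\rho|\le C\eps<\eta_0$ for $t\le e^{4\pi/(\beta M_0)}-1$. So if (i) fails, then $|\rho|\le\eta_0$ as long as $w$ exists. The local theory for $t\le1$ and Lemma \ref{lem:mod} for $t\ge1$ give $|U|+|\nabla U|\le\eta_*$. The solution is therefore global, and Lemma \ref{lem:har} applies on every time interval.

We claim that $\int Z(t)\,dx\to\infty$. By (\ref{mono}) this integral is nondecreasing, and
\[
M(t)\ge\int Z(t)\,dx\ge\int Z(0)\,dx\ge M_0-C\eps^2>0 .
\]
Suppose it is bounded. Then (\ref{mono}) gives $\int_0^\infty\|U\|_2^2\,dt<\infty$, so Lemma \ref{lem:lim} applies with $M_\infty>0$. It shows that $\hat\phi(t^{-1/4}\xi,t)\to M_\infty e^{-D|\xi|^4}$ for each $\xi$. By Plancherel's theorem and Fatou's lemma,
\[
\liminf_{t\to\infty}\,t\|\nabla\phi(t)\|_2^2\ge\frac{M_\infty^2}{4\pi^2}\int|\xi|^2e^{-2D|\xi|^4}d\xi>0 .
\]
This contradicts the integrability of $\|U\|_2^2$ and proves the claim.

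Since $Z\le\chi$ and $|\rho|\le1$, there is a constant $C_2$ such that, for all $r>0$,
\[
m_r*Z\le m_r*\psi-\tfrac b2(\Delta m_r)*\rho\le m_r*\psi+C_2r^{-2}.
\]
By the claim we can choose $t_0$ with $m_1(0)\int Z(t_0)\,dx>C_*+C_2+2$. As $r\to\infty$, dominated convergence gives $r^2(m_r*Z)(0,t_0)\to m_1(0)\int Z(t_0)\,dx$. So we can fix $r\ge r_*$ with
\[
(m_r*Z)(0,t_0)\ge(C_*+C_2+2)\,r^{-2}.
\]
For every $t>t_0$ and every $x$, (\ref{harnack}) now yields
\[
(m_r*\psi)(x,t)\ge\frac2{r^2}-\frac{C_*|x|^2}{t-t_0}.
\]
This is (ii), with $c_*=1/(C_*r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newell}]
If the stated conditions hold, the bulk oscillation has $\cQ\le0$ and $\cQ\not\equiv0$. It is asymptotically stable by Theorems \ref{thm:spec}(b) and \ref{thm:one}(a).

If $1+\alpha_j\beta<0$ for some $j$, no TPWS is stable, by Theorem \ref{thm:spec}(c) and Lemma \ref{lem:inst}. If both numbers vanish, the same argument excludes every $k\ne0$. For $k=0$, with $\beta>0$ as before, take $w_0=i\delta e^{-|x|^2}$. For all small $\delta>0$, Theorem \ref{thm:two}(b) applies. Either $\sup_t\|w(t)\|_\infty>\eta_0$, or $\|w(t)\|_\infty$ does not tend to zero. So the bulk oscillation is not asymptotically stable.
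\end{proof}

\section{Conclusions}

We have determined the set of parameters for which the ACGLE has an asymptotically stable plane wave. It is the closed region allowed by the linear Newell criterion, with the codimension-two curves $\alpha_1=\alpha_2=-1/\beta$ removed.

On the codimension-one boundary, anisotropy leaves one direction of ordinary phase diffusion. This is enough to make the nonlinearity in (\ref{ph1}) irrelevant at large times.

At codimension two the nonlinearity in (\ref{ph2}) is marginal, and the sign of $\beta M_0$ decides the outcome. For $\beta M_0<0$ the perturbation approaches a universal decaying profile. For $\beta M_0>0$ it follows the logarithmic law for an exponentially long time. After that, either the modulus leaves a fixed neighborhood of one or a phase shift remains forever.

Some questions remain open, none of which affects Theorem \ref{thm:newell}. We have not excluded alternative (i) of Theorem \ref{thm:two}(b), so Lyapunov stability at codimension two is undecided. Data with $|M_0|\ll\eps$ are not classified there. Theorem \ref{thm:one} does not cover marginal waves that fail to be regularly stable, such as the short-wave case studied in \cite{Buk}, or waves with $k\ne0$ and $\cQ\equiv0$.

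\end{document}
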